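\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\usepackage{a4wide}
\usepackage{cite}

\title{Supersaturation, Counting and Random Subsets in Arbitrary Posets and Hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{rem}[equation]{Remark}
\newtheorem{ques}[equation]{Question}
\numberwithin{equation}{section}

\DeclareMathOperator{\comp}{comp}
\DeclareMathOperator{\kl}{kl}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\maketitle

\begin{abstract}
Noel, Scott and Sudakov used random chains to prove supersaturation theorems in three classical posets. They then used containers to count antichains and to bound the width of random subsets. We develop an optimal form of both steps which applies to every finite poset.

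First, we prove a robust version of Dilworth's theorem: every linear supersaturation inequality that holds in a poset is witnessed by a random chain, with the same threshold and with the same rate up to an absolute constant. Second, we prove an inequality which converts supersaturation into counting in any uniform hypergraph. If a $k$-uniform hypergraph on $N$ vertices satisfies the usual codegree conditions with parameter $\tau$, then the error in the exponent is $O(k^5\tau N)$. This removes the logarithmic losses of the container method and is best possible for each fixed $k$. We deduce bounds on the number of antichains and on the width of a random subset of an arbitrary poset, in terms of supersaturation alone. In particular, the random Sperner theorem holds for $p\gg 1/n$ in every product of $n$ non-trivial posets of bounded size, ranked or not.
\end{abstract}

\section{Introduction}

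Once we know how large an object can be without containing some configuration, three further questions arise. How many copies of the configuration are forced in a slightly larger object? How many objects avoid it? How large is the largest such object inside a sparse random host? For antichains in the boolean lattice $\mathcal{P}(n)$, these questions lead to the supersaturation theorem of Kleitman~\cite{Kleitman} (extended to longer chains by Samotij~\cite{Samotij}), to Dedekind's problem, and to the random Sperner theorem of Balogh, Mycroft and Treglown~\cite{BMT} and of Collares Neto and Morris~\cite{CM}. The container method~\cite{KW,BMS,ST} shows, in great generality, that an answer to the first question gives approximate answers to the other two.

Noel, Scott and Sudakov~\cite{NSS} carried out this programme for $\mathcal{P}(n)$, for $\{0,1,2\}^n$ and for the lattice $\mathcal{V}(q,n)$ of subspaces of $\mathbb{F}_q^n$. Their supersaturation theorems come from well-spread random chains, built using the symmetry or the normalised matching property of each poset. They asked what can be proved when there is no regular covering by chains, or no rank function at all. We treat all finite posets, and we obtain error terms of the best possible order.

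Our results are stated in terms of the following parameter. Throughout, posets and hypergraphs are finite and non-empty, and logarithms are natural.

\begin{defn}
Let $\cH$ be a hypergraph on a vertex set $V$, and let $e(S)$ be the number of edges contained in $S\subseteq V$. For $d>0$, define
\[w_d(\cH):=\max_{S\subseteq V}\left(|S|-\frac{e(S)}{d}\right).\]
For a poset $P$, we define $w_d(P)$ using the comparability graph, so that $e(S)$ becomes the number $\comp(S)$ of comparable pairs in $S$.
\end{defn}

Thus $w_d$ is the least $m$ for which the supersaturation inequality $e(S)\geq d(|S|-m)$ holds for all $S$. It is non-decreasing in $d$ and is at least the independence number $\alpha(\cH)$. For a poset, $w_1(P)$ is the width $w(P)$.

The basic lemma of~\cite[Lemma~2.2]{NSS} gives $w_d(P)\leq m$ whenever some random chain contains each element with probability $1/m$ and each pair with probability at most $1/(dm)$. Our first theorem is a converse. A set $S\subseteq P$ is \emph{convex} if $x<y<z$ and $x,z\in S$ imply $y\in S$. Let $w_d^{\mathrm{c}}(P)\leq w_d(P)$ be the maximum of $|S|-\comp(S)/d$ over convex sets $S$.

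\begin{thm}
\label{chainThm}
For every poset $P$ and every $d\geq1$, there are a real number $m$ with $1\leq m\leq w_d^{\mathrm{c}}(P)$ and a random chain $\cC$ such that $\PP(x\in\cC)=1/m$ for all $x\in P$ and
\[\PP(x_1,\dots,x_r\in\cC)\leq\frac1m\left(\frac{131}{d}\right)^{r-1}\]
for all distinct $x_1,\dots,x_r\in P$. Consequently, every $S\subseteq P$ contains at least $(d/131)^{r-1}(|S|-(r-1)m)$ chains of size $r$. In particular,
\[w_{d/131}(P)\leq m\leq w_d^{\mathrm{c}}(P)\leq w_d(P).\]
\end{thm}

So the random chain method never loses more than a constant factor in the rate, and it loses nothing in the threshold. Moreover, it is enough to check supersaturation on convex sets. The number $m$ is found by one maximum flow computation.

Our main result concerns the passage from supersaturation to counting, and it is not restricted to posets. Let $Z_\cH(\lambda):=\sum_I\lambda^{|I|}$, where the sum is over the independent sets of $\cH$. Let $\Delta_\ell(\cH)$ be the largest number of edges containing a given set of $\ell$ vertices.

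\begin{thm}
\label{mainThm}
Let $\cH$ be a $k$-uniform hypergraph on $N$ vertices, where $k\geq2$. Suppose that $d,\tau>0$ satisfy $\Delta_\ell(\cH)\leq\tau^{\ell-1}d$ for $2\leq\ell\leq k$. Then, for every $\lambda>0$,
\[\log Z_\cH(\lambda)\leq w_d(\cH)\log(1+\lambda)+2^{11}k^5\tau N.\]
\end{thm}

Note that there is no assumption on the vertex degrees, and that the error term does not depend on $\lambda$. We write $V_p$ for the random set containing each element of $V$ independently with probability $p\in(0,1]$.

\begin{cor}
\label{randomHyp}
Under the hypotheses of Theorem~\ref{mainThm},
\[\EE\,\alpha(\cH[V_p])\leq\left(\sqrt{p\,w_d(\cH)}+\sqrt{2^{10}k^5\tau N}\right)^2.\]
\end{cor}

For each fixed $k$, the errors in Theorem~\ref{mainThm} and Corollary~\ref{randomHyp} have the best possible order (Remark~\ref{sharpHyp}).

To compare these results with earlier work, suppose that every set of at least $\pi N$ vertices spans at least $\eta e(V)$ edges. Then $w_d(\cH)\leq\pi N$ for $d=\eta e(V)/N$. Hence we recover the sparse random versions of the theorems of Tur\'an and Szemer\'edi due to Conlon and Gowers~\cite{CG} and Schacht~\cite{Schacht}, as well as the corresponding counting theorems of~\cite{BMS,ST}. Counting with containers, however, requires choosing a fingerprint of about $\tau N$ vertices. At $\lambda=1$ this already costs $\tau N\log(1/\tau)$, and iteration costs more. The same is true of the efficient container lemmas of Balogh and Samotij~\cite{BS} and Campos and Samotij~\cite{CS}. Errors of the right order were known in regular situations, by the entropy method of Kahn~\cite{KahnHard,KahnAnti}. For example, a $d$-regular graph has $w_d\leq N/2$, so Theorem~\ref{mainThm} gives $2^{N/2+O(N/d)}$ independent sets. Up to the implied constant, this is the theorem of Kahn~\cite{KahnHard} and Zhao~\cite{Zhao}.

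A poset is typically much larger than its width, so we would like to remove $N$ from the error term. Transitivity allows us to do so. Let $Z_P(\lambda)$ be the sum of $\lambda^{|A|}$ over the antichains $A$ of $P$, and define
\[\beta_d(P):=\int_0^{1/d}w_{1/t}(P)\,dt.\]
We will see that
\begin{equation}\label{betaBounds}
\frac{w_d(P)}{d}\leq\beta_d(P)\leq\frac{w_d(P)}{d}\left(1+\log\frac{|P|}{w_d(P)}\right).
\end{equation}
The lower bound is the true order whenever $w_u(P)/w_d(P)=O((u/d)^{1-\varepsilon})$ for $u\geq d$, with $\varepsilon>0$ fixed.

\begin{thm}
\label{countThm}
There is an absolute constant $C$ such that, for every poset $P$ and all $d\geq1$ and $\lambda>0$,
\[\log Z_P(\lambda)\leq w_d(P)\log(1+\lambda)+C\beta_d(P).\]
In particular, $P$ has at most $2^{w_d(P)}e^{C\beta_d(P)}$ antichains.
\end{thm}

\begin{thm}
\label{randomThm}
With the same constant $C$, for every poset $P$ and all $d\geq1$ and $p\in(0,1]$,
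\[p\,w_{1/p}(P)\leq\EE\,w(P_p)\leq\left(\sqrt{p\,w_d(P)}+\sqrt{C\beta_d(P)/2}\right)^2.\]
\end{thm}

Consider a sequence of posets. If $\EE\,w(P_p)\sim p\,w(P)$, then Theorem~\ref{randomThm} shows that $w_{1/p}(P)\sim w(P)$. Conversely, if $w_d(P)\sim w(P)$ and $\beta_d(P)=o(p\,w(P))$, then $\EE\,w(P_p)\sim p\,w(P)$. So supersaturation is necessary for a random Sperner theorem, and it is sufficient up to the logarithm in \eqref{betaBounds}. That logarithm cannot be removed in general (Remark~\ref{sharpPoset}).

For $\{0,1,2\}^n$ and $\mathcal{V}(q,n)$, Theorem~\ref{countThm} improves the relative errors in the exponent from the $O(\sqrt{\log n/n})$ and $O(\sqrt nq^{-n/4})$ of~\cite{NSS} to $O(1/n)$ and $O(q^{-n/2})$. For such highly structured posets, special methods do better still: see~\cite{Korshunov} for $\mathcal{P}(n)$, \cite{JPS} for $\{0,1,2\}^n$ and a remark on $\mathcal{V}(q,n)$, and~\cite{FRT,Grid1,Grid2} for grids. The point of our theorems is that they need no structure. We illustrate this with a class of posets which are in general not ranked.

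\begin{thm}
\label{productThm}
Fix $s\geq2$. Let $P=Q_1\times\dots\times Q_n$, where each $Q_i$ is a poset with at most $s$ elements which is not an antichain. There is $c=c(s)>0$ such that, as $n\to\infty$,
\begin{equation}\label{productSuper}
w_{cn}(P)=(1+o(1))w(P)\quad\text{and}\quad w_{cn^2}(P)=O(w(P)).
\end{equation}
Moreover, if $pn\to\infty$, then $w(P_p)=(1+o(1))p\,w(P)$ with high probability.
\end{thm}

The condition on $p$ is already necessary for $\mathcal{P}(n)$; see~\cite{BMT}. The width of a product and the logarithm of its number of antichains were studied by Alekseev~\cite{Alekseev} and Engel; see~\cite{Engel}.

We prove Theorem~\ref{chainThm} in Section~\ref{chainSec} and use it to prove \eqref{productSuper} in Section~\ref{productSec}. Section~\ref{mainSec} contains the proof of Theorem~\ref{mainThm} and can be read on its own. The remaining results are deduced in Section~\ref{appSec}, and some questions are collected in Section~\ref{openSec}.

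\section{Random Chains from Flows}
\label{chainSec}

We obtain the random chain by adding capacities to Fulkerson's proof~\cite{Fulkerson} of Dilworth's theorem. Flows with small values on each arc were also used in~\cite{NSS,FRT}. Capacities control only those pairs which are consecutive in the chain. In the absence of a rank function, the chain can pass from $x$ to $y$ in many different numbers of steps, and it is not clear that these contributions cannot accumulate. The next lemma shows that they cannot.

\begin{lem}
\label{walkLem}
Let $d\geq1$, and let $f:[n]\times[n]\to[0,1/d]$ have all row and column sums at most $1$, with $f(u,v)=0$ unless $u<v$. Consider the walk which moves from $u$ to $v$ with probability $f(u,v)$ and stops with the remaining probability. If $x<y$, then the walk started at $x$ visits $y$ with probability at most $131/d$.
\end{lem}

\begin{proof}
For $v>x$, let $g(v)$ be the probability of visiting $v$, and put $g(v):=0$ for $v\leq x$. Then
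\[g(v)=f(x,v)+\sum_ug(u)f(u,v).\]
Let $\theta:=128/d$, $X:=\{v:g(v)>\theta\}$ and $h:=\max\{g-\theta,0\}$. Since $g\leq\theta+h$ and the column sums are at most $1$,
\begin{equation}\label{hIneq}
h(v)\leq f(x,v)+\sum_uh(u)f(u,v).
\end{equation}

We first show that every $S\subseteq X$ satisfies
\begin{equation}\label{expansion}
\sum_{u,v\in S}f(u,v)\leq\frac{|S|}{8}.
\end{equation}
For each $i$, the walk passes from $[i]$ to its complement at most once, so $\sum_{u\leq i<v}g(u)f(u,v)\leq1$. Hence the pairs $u\leq i<v$ with $u\in X$ have total $f$-weight at most $1/\theta$. List $S$ in increasing order and cut it into blocks of size $b:=\lceil d/8\rceil$, the last of which may be shorter. Pairs inside a block contribute at most $|S|(b-1)/(2d)\leq|S|/16$. Every other pair crosses one of at most $|S|/b$ boundaries between blocks, so these pairs contribute at most $|S|/(b\theta)\leq|S|/16$. This proves \eqref{expansion}.

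We now argue as in the proof of Cheeger's inequality. Let $\|\cdot\|$ be the Euclidean norm. Applying \eqref{expansion} to the sets $\{h^2>t\}$ and integrating over $t>0$ gives
\[\sum_{u,v}f(u,v)\min\{h(u),h(v)\}^2\leq\tfrac18\|h\|^2.\]
The same sum with $\max$ in place of $\min$ is at most $2\|h\|^2$. By the Cauchy--Schwarz inequality, $\sum_{u,v}f(u,v)h(u)h(v)\leq\frac12\|h\|^2$.

Every row and column of $f$ has norm at most $d^{-1/2}$. Multiplying \eqref{hIneq} by $h(v)$ and summing over $v$, we get $\|h\|^2\leq d^{-1/2}\|h\|+\frac12\|h\|^2$. Thus $\|h\|\leq2d^{-1/2}$. A second application of \eqref{hIneq} now gives $h(y)\leq1/d+2/d$, and so $g(y)\leq131/d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{chainThm}]
Assign weights $f(x,y)\in[0,1/d]$ to the pairs $x<y$ of $P$, so that all row and column sums are at most $1$ and the total weight $\nu$ is as large as possible. Let $m:=|P|-\nu$. The row of a maximal element is zero, so $m\geq1$.

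For $U,L\subseteq P$, let $e(U,L)$ count the pairs $x<y$ with $x\in U$ and $y\in L$. By the max-flow min-cut theorem, $\nu$ is the minimum of $|P\setminus U|+|P\setminus L|+e(U,L)/d$. That is,
\[m=\max_{U,L}\left(|U|+|L|-|P|-\frac{e(U,L)}{d}\right).\]
Among the maximising pairs, choose one with $|U|+|L|$ largest. Then $x\in U$ if and only if at most $d$ elements of $L$ lie above $x$, so $U$ is an up-set. Similarly, $L$ is a down-set. Therefore $S:=U\cap L$ is convex, and
\[m\leq|S|-\comp(S)/d\leq w_d^{\mathrm{c}}(P).\]

Choose a starting element, taking $y$ with probability $(1-\sum_xf(x,y))/m$. These probabilities sum to $1$ by the definition of $m$. Run the walk defined by $f$, and let $\cC$ be the set of visited elements. By induction along a linear extension, $\PP(y\in\cC)=1/m$ for every $y$. The bound on $\PP(x_1,\dots,x_r\in\cC)$ follows from the Markov property and Lemma~\ref{walkLem}.

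Finally, $\binom jr\geq j-(r-1)$ for all integers $j\geq0$. If $S\subseteq P$ contains $M$ chains of size $r$, then
\[\frac Mm\left(\frac{131}{d}\right)^{r-1}\geq\EE\binom{|\cC\cap S|}{r}\geq\frac{|S|}{m}-(r-1).\]
This is the stated bound on $M$, and the case $r=2$ gives $w_{d/131}(P)\leq m$.
\end{proof}

\section{Supersaturation in Products of Posets}
\label{productSec}

For convex sets, supersaturation follows from an isoperimetric inequality for up-sets. We derive such an inequality from the dual of the quadratic programme which Alekseev and Engel used to estimate the width~\cite{Alekseev,Engel}. Implied constants in this section depend only on $s$.

\begin{proof}[Proof of \eqref{productSuper}]
Let $\rho_i:Q_i\to\mathbb{R}$ minimise $\frac12\sum_z\rho_i(z)^2$ subject to $\rho_i(y)-\rho_i(x)\geq1$ for all $x<y$. By the Karush--Kuhn--Tucker conditions, there are weights $\phi_i(x,y)\geq0$, supported on the pairs where equality holds, such that
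\begin{equation}\label{divergence}
\rho_i(z)=\sum_{x<z}\phi_i(x,z)-\sum_{y>z}\phi_i(z,y).
\end{equation}
It follows that $\sum_z\rho_i(z)=0$ and $\sum_z\rho_i(z)^2=\sum_{x<y}\phi_i(x,y)$. There are only finitely many possibilities for $Q_i$, so we may take all these numbers to be bounded. Also, $\sum_z\rho_i(z)^2\geq1/2$, since $Q_i$ is not an antichain.

For $z\in P$, let $\rho(z):=\sum_i\rho_i(z_i)$. If $x<y$ differ only in coordinate $i$, let $\phi(x,y):=\phi_i(x_i,y_i)$, and let $\phi$ vanish on all other pairs. Then \eqref{divergence} holds for $\rho$ and $\phi$. Put $\iota(z):=\sum_x\phi(x,z)$. When $z$ is uniformly random, both $\rho(z)$ and $\iota(z)$ are sums of $n$ bounded independent variables. The first has mean zero and variance $\sigma^2=\Theta(n)$, and the second has mean $\sigma^2$. Define $W:=|P|/(\sqrt{2\pi}\sigma)$.

Each set $\{z:a\leq\rho(z)<a+1\}$ is an antichain. Apply the central limit theorem to the interval $[0,\eta\sigma]$, cover it by unit intervals, and let $\eta$ tend slowly to zero. This shows that $w(P)\geq(1-o(1))W$.

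Now let $S$ be convex, and let $U$ be the up-set that it generates. If $z\in S$ and $x<z$, then either $x\in S$ or $x\notin U$. Summing \eqref{divergence} over $U$, we obtain
\[\sum_{z\in S}\iota(z)\leq O(\comp(S))+\sum_{x\notin U,\,z\in U}\phi(x,z)=O(\comp(S))+\sum_{z\in U}\rho(z).\]
The last sum is at most $\sum_{z\in P}\max\{\rho(z),0\}$, which equals $(1+o(1))\sigma^2W$ by the central limit theorem. By Hoeffding's inequality, all but $o(W)$ elements of $P$ have $\iota(z)\geq\sigma^2-n^{2/3}$. Hence
\[|S|\leq(1+o(1))W+O(\comp(S)/n).\]
So $w^{\mathrm{c}}_{c'n}(P)\leq(1+o(1))W$ for some $c'>0$. Theorem~\ref{chainThm} now gives the first statement in \eqref{productSuper}.

For the second statement, partition each $Q_i$ into one chain of size two and some singletons. Taking products partitions $P$ into boolean lattices. By Hoeffding's inequality, all but $o(W)$ elements lie in parts of dimension $t\geq n/s$. For large $t$, Kleitman's theorem gives
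\[w_{t^2/8}(\mathcal{P}(t))\leq2\binom{t}{\lfloor t/2\rfloor}=O(2^t/\sqrt t);\]
this is the case $k=2$ of~\cite[Theorem~3.1]{NSS}. Since $w_d(P)$ is at most the sum of $w_d$ over the parts, we get $w_{n^2/(8s^2)}(P)=O(|P|/\sqrt n)=O(w(P))$.
\end{proof}

\section{Counting Without Fingerprints}
\label{mainSec}

To prove Theorem~\ref{mainThm}, we reveal a random independent set in many sparse rounds. For each vertex, we follow the conditional probability that it can be added to the final set. The entropy gained in a round is a sum of weights determined by these probabilities. If the total weight exceeds $w_d(\cH)$, then supersaturation forces some of the probabilities to drop during the next $k-1$ rounds. They are bounded martingales, so this cannot happen very often.

The exposure process is a discrete version of the F\"ollmer process for Poisson measures; see~\cite{KL}. Related ideas appear in the work of Kozma and Samotij~\cite{KS}, who condition on a few coordinates to estimate lower tails, and of Campos and Samotij~\cite{CS}, who build containers from hard-core marginals.

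Let $\cH,d,\tau$ and $\lambda$ be as in the theorem, and write $w_d=w_d(\cH)$ and $\delta_0:=64k\tau$. If $\delta_0>1$, the theorem follows from $Z_\cH(\lambda)\leq2^N(1+\lambda)^{\alpha(\cH)}$. If $\log(1+\lambda)\leq\delta_0$, it follows from $Z_\cH(\lambda)\leq(1+\lambda)^N$. In the remaining case, choose a positive integer $t$ such that $\delta:=\log(1+\lambda)/t$ lies in $[\delta_0/2,\delta_0]$. Put $q:=1-e^{-\delta}$, so that
\begin{equation}\label{qBounds}
16k\tau\leq q\leq\delta\leq1.
\end{equation}

Take independent bits $\xi_{j,x}$ for $j\in[t]$ and $x\in V$, each equal to $1$ with probability $q$. Let $A$ be the set of vertices $x$ with $\xi_{j,x}=1$ for some $j$. Each vertex lies in $A$ with probability $\lambda/(1+\lambda)$, so $A$ is independent in $\cH$ with probability $Z_\cH(\lambda)e^{-\delta tN}$. From now on, we condition on this event.

We reveal the bits one at a time. In \emph{round $j$}, the bits $\xi_{j,x}$ are revealed in a fixed order of $V$. Call $x$ \emph{free} if $A\cup\{x\}$ is independent. At each moment, let $\varepsilon_x$ be the conditional probability that $x$ is free, given the bits revealed so far. This is a martingale with values in $[0,1]$. We write $\varepsilon_x^j$ for its value after $j$ rounds.

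Whether $x$ is free is determined by the bits other than $\xi_{j,x}$. Given those bits, $\xi_{j,x}=1$ with probability $q$ if $x$ is free, and with probability zero otherwise. Hence, when its turn comes, $\xi_{j,x}$ equals $1$ with conditional probability $q\varepsilon_x$.

Let $\kl(a\|b):=a\log\frac ab+(1-a)\log\frac{1-a}{1-b}$, and define
\[\gamma(\varepsilon):=1-\frac{\kl(q\varepsilon\|q)}{\delta}\qquad(0\leq\varepsilon\leq1).\]
The function $\gamma$ is concave, with $\gamma(0)=0$ and $\gamma\leq\gamma(1)=1$. Since
\[\delta\gamma(\varepsilon)=q\varepsilon\log(1/\varepsilon)+q\varepsilon\delta-(1-q\varepsilon)\log(1-q\varepsilon)\]
and $-(1-u)\log(1-u)\leq u$, it follows from \eqref{qBounds} that, for $\varepsilon>0$,
\begin{equation}\label{gammaBound}
\varepsilon\leq\gamma(\varepsilon)\leq\varepsilon L(\varepsilon),\qquad\text{where }L(\varepsilon):=2+\log(1/\varepsilon).
\end{equation}

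The relative entropy of the conditioned law of the bits with respect to their original law is $\delta tN-\log Z_\cH(\lambda)$. By the chain rule, it is also the sum over $(j,x)$ of $\EE\kl(q\varepsilon_x\|q)$, where $\varepsilon_x$ is evaluated just before $\xi_{j,x}$ is revealed. By Jensen's inequality, replacing this value by $\varepsilon_x^{j-1}$ can only increase $\EE\gamma(\varepsilon_x)$. Therefore
\begin{equation}\label{chainRule}
\log Z_\cH(\lambda)\leq\delta\sum_{j=0}^{t-1}\EE\sum_{x\in V}\gamma(\varepsilon_x^j).
\end{equation}

We measure progress by the potential $U_j:=\EE\sum_x\sqrt{\varepsilon_x^j}$. It is non-increasing in $j$ and lies in $[0,N]$. The heart of the proof is the following lemma.

\begin{lem}
\label{windowLem}
For $0\leq j\leq t-k+1$,
\[\EE\sum_{x\in V}\gamma(\varepsilon_x^j)\leq w_d+32k^3(U_j-U_{j+k-1}).\]
\end{lem}

\begin{proof}[Proof of Theorem~\ref{mainThm} assuming Lemma~\ref{windowLem}]
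The differences $U_j-U_{j+k-1}$ sum to at most $(k-1)N$. At most $k-2$ of the indices $j$ in \eqref{chainRule} are not covered by the lemma, and for these the inner sum is at most $N$. Hence
\[\log Z_\cH(\lambda)\leq\delta\left(tw_d+32k^4N\right)\leq w_d\log(1+\lambda)+2^{11}k^5\tau N.\qedhere\]
\end{proof}

\subsection{Proof of Lemma~\ref{windowLem}}

Condition on the outcome of the first $j$ rounds, and write $a_x:=\varepsilon_x^j$. Vertices with $a_x=0$ contribute nothing, so we ignore them and all edges containing them. For the other vertices, put $\gamma_x:=\gamma(a_x)$ and $L_x:=L(a_x)$. It suffices to prove that
\begin{equation}\label{goal}
\sum_x\gamma_x-w_d\leq32k^3\sum_x\left(\sqrt{a_x}-\EE\sqrt{\varepsilon_x^{j+k-1}}\right).
\end{equation}

\medskip
\noindent\emph{Step 1: a balanced weighting of the edges.}
Choose weights $\omega_e\in[0,1]$ to maximise
\[W:=\frac1d\sum_e\omega_e\prod_{y\in e}\gamma_y\]
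subject to the constraints
\begin{equation}\label{cap}
\frac1d\sum_{e\ni x}\omega_e\prod_{y\in e\setminus\{x\}}\gamma_y\leq1\qquad\text{for all }x.
\end{equation}
Let $T$ be the set of vertices at which equality holds, and let $W_T$ be the contribution to $W$ of the edges meeting $T$. Multiplying \eqref{cap} by $\gamma_x$ and summing over $T$ gives $\sum_{x\in T}\gamma_x\leq kW_T$.

By maximality, every edge disjoint from $T$ has $\omega_e=1$. Form a set $S$ by including each $x\notin T$ independently with probability $\gamma_x$. Taking expectations in $|S|\leq w_d+e(S)/d$ gives $\sum_{x\notin T}\gamma_x\leq w_d+W-W_T$. Together, these bounds show that
\begin{equation}\label{excess}
\sum_x\gamma_x-w_d\leq kW.
\end{equation}

\medskip
\noindent\emph{Step 2: comparison with independent trials.}
Say that $x$ is \emph{spoiled} from the first moment after round $j$ at which $\varepsilon_x\leq a_x/4$. Let $B$ be the set of vertices spoiled by the end of round $j+k-1$. The function
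\[u\mapsto\frac{(\sqrt u-\sqrt{a_x})^2}{2\sqrt{a_x}}=\frac{u+a_x}{2\sqrt{a_x}}-\sqrt u\]
is convex and non-negative, and it is at least $\sqrt{a_x}/8$ when $u\leq a_x/4$. By Doob's maximal inequality,
\begin{equation}\label{doob}
\sqrt{a_x}\,\PP(x\in B)\leq8\left(\sqrt{a_x}-\EE\sqrt{\varepsilon_x^{j+k-1}}\right).
\end{equation}

We generate the next $k-1$ rounds from independent uniform variables $u_{i,x}\in[0,1]$. Set $\xi_{j+i,x}=1$ if and only if $u_{i,x}\leq q\varepsilon_x$, using the current value of $\varepsilon_x$. Let $\pi_x:=qa_x/4$ and $\eta_{i,x}:=\one[u_{i,x}\leq\pi_x]$. The variables $\eta_{i,x}$ are independent.

For $1\leq i\leq k-1$, let $B_i$ be the set of vertices $x$ which are spoiled just before $\xi_{j+i,x}$ is revealed. Let $B_k:=B$. Then $B_i\subseteq B$ for all $i$. If $\eta_{i,x}=1$ and $x\notin B_i$, then $\xi_{j+i,x}=1$.

Write each edge as $e=(x_1,\dots,x_k)$ with $a_{x_1}\geq\dots\geq a_{x_k}$, breaking ties in a fixed way. Suppose that $\eta_{i,x_i}=1$ and $x_i\notin B_i$ for all $i<k$. Then $x_1,\dots,x_{k-1}$ have been revealed to lie in $A$. So $x_k$ is not free, and $x_k\in B_k$. Consequently,
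\[\prod_{i<k}\frac{\eta_{i,x_i}}{\pi_{x_i}}\leq\sum_{r=1}^k\one[x_r\in B_r]\prod_{i<k}\frac{\eta_{i,x_i}}{\pi_{x_i}}.\]
For $r<k$, the event $x_r\in B_r$ depends only on the uniform variables used before $u_{r,x_r}$. So, on taking expectations, the factors with $i\geq r$ disappear from the $r$th term. Using $B_r\subseteq B$, we obtain
\begin{equation}\label{oneEdge}
1\leq\sum_{r=1}^k\EE\left(\one[x_r\in B]\prod_{i<r}\frac{\eta_{i,x_i}}{\pi_{x_i}}\right).
\end{equation}

For $x\in e$, put $c_{e,x}:=\frac{\omega_e}{d}\prod_{y\in e\setminus\{x\}}\gamma_y$, and define
\[Y_{r,x}:=\sum_{e:\,x_r=x}c_{e,x}\prod_{i<r}\frac{\eta_{i,x_i}}{\pi_{x_i}}.\]
Note that $\sum_x\gamma_x\EE Y_{r,x}=W$ for each $r$. Multiplying \eqref{oneEdge} by $\frac{\omega_e}{d}\prod_{y\in e}\gamma_y$ and summing over the edges gives
\begin{equation}\label{allEdges}
W\leq\sum_{r=1}^k\sum_x\gamma_x\,\EE\left(\one[x\in B]\,Y_{r,x}\right).
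\end{equation}

\medskip
\noindent\emph{Step 3: a second moment estimate.}
Let $M_x:=e^{L_x/4}$. We claim that
\begin{equation}\label{secondMoment}
\EE Y_{r,x}^2\leq M_x\,\EE Y_{r,x}.
\end{equation}
Consider edges $e=(x_1,\dots,x_k)$ and $e'=(x_1',\dots,x_k')$ with $x_r=x_r'=x$, and let $J:=\{i<r:x_i=x_i'\}$. This ordered pair contributes $c_{e,x}c_{e',x}\prod_{i\in J}\pi_{x_i}^{-1}$ to the second moment. Fix $e$ and $J$, and sum over $e'$.

If $J=\emptyset$, then the sum is at most $c_{e,x}$ by \eqref{cap}. Otherwise, there are at most $\Delta_{|J|+1}(\cH)\leq\tau^{|J|}d$ choices for $e'$, and each has $c_{e',x}\leq d^{-1}\prod_{i\in J}\gamma_{x_i}$. By \eqref{qBounds} and \eqref{gammaBound}, the sum is then at most
\[c_{e,x}\prod_{i\in J}\frac{\tau\gamma_{x_i}}{\pi_{x_i}}\leq c_{e,x}\prod_{i\in J}\frac{4\tau L_{x_i}}{q}\leq c_{e,x}\left(\frac{L_x}{4k}\right)^{|J|}.\]
In the last step we used $L_{x_i}\leq L_x$, which holds because of the way the edges are ordered. Summing over $J$ gives at most $c_{e,x}(1+L_x/(4k))^k\leq c_{e,x}M_x$. Summing over $e$ proves \eqref{secondMoment}.

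By the inequality of arithmetic and geometric means,
\[\one[x\in B]\,Y_{r,x}\leq\frac{Y_{r,x}^2}{2kM_x}+\frac{kM_x}{2}\one[x\in B].\]
Inserting this into \eqref{allEdges} and applying \eqref{secondMoment}, we get
\[W\leq\frac W2+\frac{k^2}{2}\sum_x\gamma_xM_x\PP(x\in B).\]
Since $\sqrt{a_x}=e^{1-L_x/2}$, the bound \eqref{gammaBound} gives $\gamma_xM_x\leq\sqrt{a_x}\,L_xe^{1-L_x/4}\leq4\sqrt{a_x}$. Hence
\[W\leq4k^2\sum_x\sqrt{a_x}\,\PP(x\in B).\]
Together with \eqref{excess} and \eqref{doob}, this proves \eqref{goal} and so the lemma.\qed

\section{Applications of the Counting Theorem}
\label{appSec}

\subsection{Counting Antichains}

Fix a poset $P$, and write $w_d=w_d(P)$ and $\beta_d=\beta_d(P)$. Let $c\geq1$, and form $S'$ by keeping each element of a set $S$ with probability $1/c$. The expectation of $|S'|-\comp(S')/d$ is $c^{-1}(|S|-\comp(S)/(cd))$. Therefore
\begin{equation}\label{scaling}
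w_{cd}\leq c\,w_d.
\end{equation}
In particular, $w_d\leq w_{1/t}\leq\min\{|P|,w_d/(td)\}$ for $0<t\leq1/d$. Integrating over $t$ proves \eqref{betaBounds}.

To prove Theorem~\ref{countThm}, we first locate an antichain roughly, by asking which members of a sparse random set lie below it. We then apply Theorem~\ref{mainThm} to the elements which remain undecided. The questions are asked in a random order, as in Radhakrishnan's proof~\cite{Radhakrishnan} of Br\'egman's theorem. We write $H$ for Shannon entropy.

\begin{proof}[Proof of Theorem~\ref{countThm}]
Choose an antichain $A$ with probability proportional to $\lambda^{|A|}$, so that
\[\log Z_P(\lambda)=H(A)+\EE|A|\log\lambda.\]
Let $I$ be the down-set generated by $A$. Independently of $A$, let $T=(T_x)_{x\in P}$ consist of independent uniform variables in $[0,1]$, and put $R_t:=\{x:T_x\leq t\}$. Let $K_t$ be the set of elements lying neither strictly below a member of $R_t\cap I$ nor strictly above a member of $R_t\setminus I$. Then $A\subseteq K_t$, and $K_t$ is determined by $T$ and $R_t\cap I$. We claim that
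\begin{equation}\label{undecided}
\EE|K_t|\leq21w_{1/t}.
\end{equation}

To see this, fix $I$. For $x\in I$, let $u(x)$ be the number of elements of $I$ above $x$. For $x\notin I$, let $u(x)$ be the number of elements of $P\setminus I$ below $x$. Then $x\in K_t$ with probability $(1-t)^{u(x)}$. For an integer $i\geq1$, the set $S:=\{x\in I:u(x)\leq i/t\}$ has at most $(i/t)|S|$ comparable pairs. Hence $|S|\leq2w_{2i/t}\leq4iw_{1/t}$ by \eqref{scaling}. The same bound holds in $P\setminus I$. So $\EE|K_t|\leq8w_{1/t}\sum_{i\geq1}ie^{-(i-1)}$, which proves \eqref{undecided}.

Let $J:=R_{1/d}\cap I$. Given $T$, reveal whether $x\in I$ for each $x\in R_{1/d}$, in increasing order of $T_x$. The earlier answers determine whether $x\in K_{T_x}$. If $x\notin K_{T_x}$, they also determine the answer for $x$. Since the event $x\in K_t$ does not involve $T_x$, the chain rule and \eqref{undecided} give
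\[H(J\mid T)\leq\log2\int_0^{1/d}\EE|K_t|\,dt\leq21\beta_d.\]

Given $T$ and $J$, the antichain $A$ lies in the known set $K:=K_{1/d}$. Any distribution on the antichains of $K$ has entropy at most $\log Z_K(\lambda)-\EE|A|\log\lambda$, by Jensen's inequality. Apply Theorem~\ref{mainThm} to the comparability graph of $K$, with $k=2$ and $\tau=1/d$. As $w_d(K)\leq w_d$, we obtain
\[H(A\mid J,T)+\EE|A|\log\lambda\leq w_d\log(1+\lambda)+\frac{2^{16}}{d}\EE|K|.\]
By \eqref{undecided} and \eqref{betaBounds}, we have $\EE|K|/d\leq21\beta_d$. The theorem follows, because $H(A)=H(J\mid T)+H(A\mid J,T)$.
\end{proof}

When supersaturation is known at two scales $d\leq d'$, it is convenient to use
\begin{equation}\label{twoScales}
\beta_d\leq\frac{w_{d'}}{d}+\frac{|P|}{d'}.
\end{equation}
For $\mathcal{P}(n)$ and $\{0,1,2\}^n$, the results of~\cite{NSS} give $w_{cn}=w(P)$ and $w_{cn^2}\leq2w(P)$ for some $c>0$. As $|P|=O(\sqrt n\,w(P))$, we get $\beta_{cn}=O(w(P)/n)$. For $\mathcal{V}(q,n)$ with $q$ fixed, they give $w_d=w(P)$ for some $d=\Theta(q^{n/2})$, and $\beta_d\leq|P|/d=O(w(P)/d)$. This yields the bounds quoted in the introduction.

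\subsection{Independent Sets and Antichains in Random Subsets}

Because our counting theorems hold for every $\lambda$, their random versions follow from one short calculation.

\begin{lem}
\label{momentLem}
Suppose that $a,b>0$ and $\log Z_\cH(\lambda)\leq a\log(1+\lambda)+b$ for all $\lambda>0$. Let $X:=\alpha(\cH[V_p])$. Then $\EE X\leq(\sqrt{pa}+\sqrt{b/2})^2$ and, for every $z>0$,
\[\PP\left(X>\left(\sqrt{pa}+\sqrt{(b+z)/2}\right)^2\right)\leq e^{-z}.\]
\end{lem}

\begin{proof}
Every subset of an independent set is independent. So, for $\theta>0$,
\[\EE(1+\theta)^X\leq\EE Z_{\cH[V_p]}(\theta)=Z_\cH(\theta p)\leq e^{\theta pa+b}.\]
We use the inequality $1/\log(1+\theta)\leq1/\theta+1/2$. By Markov's inequality, with probability at least $1-e^{-z}$,
\[X\leq\left(\frac1\theta+\frac12\right)(\theta pa+b+z).\]
By Jensen's inequality, the same bound holds for $\EE X$ with $z=0$. Now take $\theta=\sqrt{2(b+z)/(pa)}$.
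\end{proof}

Corollary~\ref{randomHyp} is immediate from Theorem~\ref{mainThm} and Lemma~\ref{momentLem}.

\begin{proof}[Proof of Theorem~\ref{randomThm}]
The upper bound follows from Theorem~\ref{countThm} and Lemma~\ref{momentLem}. For the lower bound, choose $S$ with $|S|-p\comp(S)=w_{1/p}(P)$. Deleting one element from each comparable pair in $S\cap P_p$ leaves an antichain. Its expected size is at least $p|S|-p^2\comp(S)=p\,w_{1/p}(P)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{productThm}]
We proved \eqref{productSuper} in Section~\ref{productSec}, where we also saw that $|P|=O(\sqrt n\,w(P))$. By \eqref{twoScales}, we have $\beta_{cn}(P)=O(w(P)/n)=o(p\,w(P))$. Apply Theorem~\ref{countThm} with $d=cn$, and then Lemma~\ref{momentLem} with $z=w(P)/n$, which tends to infinity. This gives $w(P_p)\leq(1+o(1))p\,w(P)$ with high probability. The lower bound follows by intersecting $P_p$ with a largest antichain of $P$.
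\end{proof}

We finish by checking that the error terms have the right order.

\begin{rem}
\label{sharpHyp}
Let $\cH$ be a disjoint union of complete $k$-partite $k$-uniform hypergraphs with parts of size $s$. Theorem~\ref{mainThm} applies with $d=s^{k-1}$ and $\tau=1/s$. On each component, $|S|-e(S)/d$ is multilinear in the sizes of the intersections of $S$ with the parts, and it follows that $w_d(\cH)=(1-1/k)N$.

If $\lambda\geq\tau$, then $y:=(1+\lambda)^s\geq2$, and each component contributes a factor $y^k-(y-1)^k\geq\frac32y^{k-1}$ to $Z_\cH(\lambda)$. Thus
\[\log Z_\cH(\lambda)\geq w_d(\cH)\log(1+\lambda)+\frac{\log(3/2)}{k}\tau N.\]
A largest independent set in $\cH[V_p]$ omits the smallest part of each component. So, for fixed $k$ and $\tau\leq p\leq1/2$, its expected size is $p\,w_d(\cH)+\Omega(\sqrt{p\tau}N)$.
\end{rem}

\begin{rem}
\label{sharpPoset}
Let $P$ consist of $h\geq2$ levels of size $d$, where any two elements in different levels are comparable. Then $w_d(P)=w(P)=d$, and $\beta_d(P)\leq1+\log h$ by \eqref{betaBounds}. For $\lambda\geq1/d$, we have
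\[Z_P(\lambda)=h\left((1+\lambda)^d-1\right)+1\geq\frac{h+1}{2}(1+\lambda)^d.\]
So the error in Theorem~\ref{countThm} has the right order for every $h$. Also, $w(P_p)$ is the maximum of $h$ independent binomial variables with mean $pd$. For $p\leq1/2$ and $h\to\infty$, its expectation is asymptotic to $pd$ only if $pd/\log h\to\infty$.
\end{rem}

\section{Open Problems}
\label{openSec}

We have made no attempt to optimise constants. For graphs, one might hope for an exact form of Theorem~\ref{mainThm}. The following bound would be nearly attained by disjoint copies of $K_{d,d}$.

\begin{ques}
Let $G$ be a graph on $N$ vertices, let $d\geq1$ and let $\lambda>0$. Is it true that
\[Z_G(\lambda)\leq(1+\lambda)^{w_d(G)}\,2^{(N-w_d(G))/d}\,?\]
\end{ques}

The correct dependence on $k$ in Theorem~\ref{mainThm} is also open. Furthermore, the theorem bounds the number of independent sets without producing containers, so it does not directly give the stability and Ramsey applications of~\cite{BMS,ST}. It would be good to have versions of those results with optimal error terms.

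The constant $131$ in Lemma~\ref{walkLem} cannot be replaced by any number smaller than $e$, as the walk whose steps are uniform on $[d]$ shows. We do not know the best constant, either there or in Theorem~\ref{chainThm}.

Finally, taking $d=1/p$ in Theorem~\ref{randomThm} places $\EE\,w(P_p)$ between $p\,w_{1/p}(P)$ and a constant multiple of $\int_0^pw_{1/t}(P)\,dt$. These bounds can differ by a logarithmic factor. Is there a simple combinatorial parameter which determines the order of $\EE\,w(P_p)$ for every poset and every $p$?

\end{document}
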